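# Majority Voting with Multidimensional Policies and Types: A Trimmed-Mean Voter Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legislatures decide many issues, and their members differ in many ways. Suppose that an amendment expands or cuts a package of items, that issues are complements or preferences are concave, and that voter characteristics are positively associated. We characterise all schedules of quotas that guarantee a stable policy. If packages contain at most $r\ge2$ items, the exact uniform quota is $1-(r-1)^{r-1}/r^r$, however many issues and characteristics there are. The stable policy is found by valuing each change at its mean after discarding the top and bottom $1/r$ of voters. With complementary issues it rises with the electorate. With independent, issue-specific characteristics, the same quota rules out cycles even when amendments mix increases and cuts. For a single issue and ordinal single-crossing preferences, the exact quota for $r$-step amendments solves $q^{r-2}=4(1-q)$, which answers a question of Gans (2026).

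## 1. Introduction

The median voter theorem makes two predictions: some policy survives every challenge, and that policy moves with the electorate (Black, 1948; Gans and Smart, 1996). Both depend on low dimension. With several issues, a majority winner rarely exists (Plott, 1967). With one issue and several voter characteristics, Gans (2026) shows that the quota needed for stability approaches unanimity as characteristics are added, even if they are independent and preferences are single-crossing in each. Most applications have many issues and many characteristics at once.

The usual remedy is to vote on one issue at a time (Kramer, 1972; Shepsle, 1979). But consider a legislature with a list of local projects. Each may be rejected on its own, while a package of three passes easily because most members gain from one of the three. Voting issue by issue secures stability by forbidding such logrolls.

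How large a supermajority makes logrolling safe? We answer this exactly. Let an amendment of size $s$ pass when its support exceeds $q_s^+$ if it is an expansion, and $q_s^-$ if it is a cut. With positively associated characteristics, the schedule guarantees a stable policy if and only if there are $a,b>0$ with $a+b\le1$ such that

$$q_s^+\ge 1-a(1-b)^{s-1},\qquad q_s^-\ge 1-b(1-a)^{s-1}\qquad\text{for every }s$$

(Theorem 1). The two numbers describe a representative voter. To value a change, rank voters by their gain from it, discard the lowest share $a$ and the highest share $b$, and average over the rest. This trimmed mean selects a stable policy. When issues are complements, every component of that policy weakly rises after an upward shift in the electorate.

For a uniform quota on packages of at most $r$ items, the best choice is $a=b=1/r$. The quota is then $3/4$ for pairs, $23/27$ for triples, and about $1-1/(er)$ for large $r$ (Corollary 1). The representative is the median voter when $r=2$ and moves toward the mean voter as packages grow. No lower quota suffices, even with additive preferences and $r$ independent, uniformly distributed characteristics.

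The closest result is Proposition 4 of Gans (2026): on a single issue, three-quarters suffices in every dimension if amendments move at most two steps. That paper leaves three or more steps open. We solve its problem under its own ordinal assumptions. The exact quota solves $q^{r-2}=4(1-q)$, so three-step amendments need four-fifths. We also find the exact quota for a menu of any given size (Theorem 4).

Two further results vary the assumptions. If each issue has its own independent characteristic, the quota of Corollary 1 prevents cycles on any feasible set, including cycles of amendments that raise some items and lower others (Theorem 2). If dependence is unrestricted, the safe schedules can again be characterised, and none permits two-item packages in both directions (Theorem 3).

The paper draws on three literatures. The first concerns supermajority cores. The classical quotas grow with the number of alternatives (Nakamura, 1979) or of issues (Greenberg, 1979). Caplin and Nalebuff (1991) obtain a dimension-free mean voter theorem against all amendments, for utilities linear in the type and log-concave densities. We limit the size of amendments and need neither assumption.

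The second is monotone comparative statics (Topkis, 1978; Milgrom and Shannon, 1994), which Dotti (2014) uses to obtain a median voter theorem for multidimensional policies. Our social comparisons need not be transitive. In place of maximisation we use a least-element argument in the spirit of Tarski (1955) and of the monochromatic-path theorem of Sands, Sauer and Woodrow (1982).

The third is probabilistic. Embrechts, Liu and Wang (2018) bound quantiles of a sum by trimmed means under arbitrary dependence. We prove the sharp counterpart under association, using the comparison of associated and independent sums due to Denuit, Dhaene and Ribas (2001). The constant $(r-1)^{r-1}/r^r$ is Shearer's (1985) threshold for the Lovász local lemma, and our counterexamples realise his recursion on trees.

Section 2 gives the model and Section 3 two examples. Section 4 states the main theorem, Section 5 treats mixed amendments and arbitrary electorates, and Section 6 treats a single issue. Section 7 concludes. Proofs are in the Appendix.

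## 2. Model and Amendment Rules

Types $\theta$ lie in a closed set $\Theta\subseteq\mathbb R^k$ with the product order. An *electorate* is a Borel probability measure $\mu$ on $\Theta$. All functions and sets of types are assumed Borel.

An electorate is *positively associated* if any two bounded nondecreasing functions have nonnegative covariance. In particular, $\mu(E\cap F)\ge\mu(E)\mu(F)$ when $E,F$ are both upper sets or both lower sets. Independent characteristics are positively associated (Esary, Proschan and Walkup, 1967). Write $\mu'\succeq_{\mathrm{FOSD}}\mu$ if $\mu'(E)\ge\mu(E)$ for every upper set $E$.

Each type has complete, transitive preferences $\succeq_\theta$ over policies $x=(x_1,\dots,x_n)\in X$.

**Definition 1.** An environment is of one of two kinds.

(i) In a *discrete environment*, $X=\prod_{i=1}^n\{0,\dots,m_i\}$ and preferences are represented by a utility $u(x,\theta)$. Issues are *complements*: $u$ is supermodular in $x$. Differences are increasing: $u(y,\theta)-u(x,\theta)$ is nondecreasing in $\theta$ whenever $y\ge x$. The *size* of an amendment from $x$ to $y$ is $\sum_i|y_i-x_i|$.

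(ii) In a *continuous environment*, $X=[0,1]^n$. There are marginal valuations $v_i(x,\theta)$, nondecreasing in $\theta$ and continuous in $x$ uniformly in $\theta$, such that

$$y\succ_\theta x\ \Longrightarrow\ \sum_i v_i(x,\theta)(y_i-x_i)>0.\tag{2.1}$$

Issues are called *complements* if each $v_i$ is also nondecreasing in $x_j$ for $j\ne i$. The *size* of an amendment is the number of issues it changes.

Condition (2.1) holds for any differentiable concave utility, with $v$ a positive multiple of its gradient. Monotonicity of $v$ in $\theta$ is then the Spence–Mirrlees condition. Continuous environments need not have complementary issues.

An amendment from $x$ to $y\ne x$ is an *expansion* if $y\ge x$ and a *cut* if $y\le x$. Unless stated otherwise, only these are permitted. A *schedule* gives tolerances $p_s^\pm=1-q_s^\pm\in[0,1]$ for $s\ge1$. An expansion of size $s$ *passes* if its *opposition* $\mu(x\succeq y)$ is less than $p_s^+$, that is, if its support $\mu(y\succ x)$ exceeds $q_s^+$. Cuts are treated in the same way with $p_s^-$.

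A zero tolerance forbids the amendment. We assume $p_1^+,p_1^->0$. A policy is *stable* if no amendment to it passes. The *$r$-item rule with quota $q$* sets $p_s^\pm=1-q$ for $s\le r$ and forbids larger amendments.

Our counterexamples are additive. A *project* has a service $d$, a cutoff $\delta\in[0,1]$ and stakes $G,L>0$. It pays $G$ to its *beneficiaries*, the types with $\theta_d>\delta$, and $-L$ to everyone else. A *project environment* is a finite list of projects with payoffs $g_i$, together with $\Theta=[0,1]^k$, $X=\{0,1\}^n$ and $u(x,\theta)=\sum_ix_ig_i(\theta)$. It is a discrete environment. Making the projects divisible, so that $X=[0,1]^n$, gives a continuous one.

For a real function $g$ of the type, let $Q_g(w)=\inf\{z:\mu(g\le z)\ge w\}$. Given $a,b>0$ with $a+b\le1$, define the *trimmed mean*

$$Tg=\frac1{1-a-b}\int_a^{1-b}Q_g(w)\,dw,$$

with $Tg=Q_g(a)$ when $a+b=1$. The functional $T$ is monotone in $g$ and commutes with positive affine transformations. Hence $|Tg-Tg'|\le\sup|g-g'|$. If $g$ is nondecreasing, an FOSD shift weakly raises $Tg$.

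The trimmed mean is not additive. The following inequality takes the place of additivity.

**Lemma 1.** *Let $g_1,\dots,g_s$ be real functions of the type. Then*

$$\mu\Big(\sum_ig_i\le\sum_iTg_i\Big)\ge\Phi_s(a,b),\qquad \mu\Big(\sum_ig_i\ge\sum_iTg_i\Big)\ge\Phi_s(b,a),$$

*where we may take*

(i) *$\Phi_s(a,b)=a(1-b)^{s-1}$ if $\mu$ is positively associated and every $g_i$ is nondecreasing;*

(ii) *$\Phi_s(a,b)=(a-(s-1)b)^+$ in all cases.*

Part (ii) follows from the inequality of Embrechts, Liu and Wang (2018); the Appendix includes a short proof. Part (i) says that a change made of $s$ steps, none with a positive trimmed mean, is opposed by a share of at least $a(1-b)^{s-1}$. This holds however unequal or skewed the stakes are.

## 3. Logrolling, the Median Voter and the Mean Voter

### 3.1 A List of Projects

Four projects use independent services, and each costs every household 3. Each of the first three is worth 10 to 48 per cent of households. The fourth is worth 100 to 5 per cent. Amendments contain at most three projects and need more than $23/27\approx85.2$ per cent of the vote.

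The median voter funds nothing. This policy is unstable. The first three projects together cost 9, so anyone who uses one of them supports the package, and its support is $1-0.52^3\approx85.9$ per cent.

The mean voter funds everything. This policy is also unstable, since 95 per cent vote to cut the fourth project.

Now discard the top and bottom thirds of valuations. The first three projects have trimmed net value $1.4$ and the fourth has $-3$. By Lemma 1, funding exactly the first three is stable. The trimmed mean responds to the intense preferences of a large minority, which could win through a logroll, and ignores those of a small one.

### 3.2 Exchanging Projects

Some restriction on the direction of amendments is unavoidable.

**Proposition 1.** *For every $q<1$ there is a project environment with one uniformly distributed characteristic in which every policy loses, by a share above $q$, to an amendment that adds one project, drops one project, or exchanges one for another.*

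Single-crossing orders the voters who favour more against less. It places no order on those who favour one item against another. Section 5 admits exchanges when the items appeal to independent characteristics.

## 4. Trimmed-Mean Representation and Sharpness

**Theorem 1.** *For any schedule, the following are equivalent.*

(a) *There are $a,b>0$ with $a+b\le1$ such that, for every $s\ge1$,*

$$p_s^+\le a(1-b)^{s-1},\qquad p_s^-\le b(1-a)^{s-1}.\tag{4.1}$$

(b) *Every discrete or continuous environment has a stable policy under every positively associated electorate.*

(c) *Every project environment has a stable policy under the uniform electorate.*

*When these conditions hold and issues are complements, there is a selection $x^*(\mu)$, stable for every positively associated $\mu$, such that $\mu'\succeq_{\mathrm{FOSD}}\mu$ implies $x^*(\mu')\ge x^*(\mu)$.*

*When they fail, some list of projects has no stable policy under the uniform electorate, whether projects are divisible or not. If no amendment larger than $r$ is permitted, the list needs only $r$ characteristics.*

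Theorem 1 says that every schedule which guarantees stability does so by protecting a trimmed-mean voter. With complementary issues, monotone comparative statics then require no increase in any quota.

In the discrete case, the proof finds one policy with two properties. Every expansion from it can be split into steps of nonpositive trimmed value. Every cut from it can be undone in steps of positive trimmed value. Lemma 1 converts these properties into vote shares.

The converse uses a forcing argument. A project with very few beneficiaries is absent from every stable policy, so it is always available to be added to a package. Such projects can attract votes for a more contested one, which must then belong to every stable policy. Projects forced in can in turn help to carry cuts. Each round forces more contested projects. Either the process stalls at shares $a,b$ satisfying (4.1), or some project is forced both in and out.

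**Corollary 1.** *Consider positively associated electorates.*

(i) *For $r\ge2$, the $r$-item rule guarantees a stable policy if and only if its quota is at least*

$$\bar q(r)=1-\frac{(r-1)^{r-1}}{r^r}.$$

(ii) *If $q_1^+=q_1^-=1/2$, stability is guaranteed if and only if $q_s^\pm\ge1-2^{-s}$ for every $s$.*

The two parts reveal a trade-off. Simple majority on single items forces $a=b=1/2$, and the tolerance for packages must then fall exponentially in their size. Under a uniform quota it falls only like $1/(er)$. In other words, a legislature that makes small amendments harder to pass can make large ones easier.

**Remark 1.** When $a+b=1$, the discrete result is ordinal. It suffices that $y\succ_\theta y\wedge z$ imply $y\vee z\succ_\theta z$, and that $\{\theta:y\succ_\theta x\}$ be an upper set whenever $y\ge x$. Both follow from the conditions of Milgrom and Shannon (1994). Thus the three-quarters guarantee of Gans (2026) for two-step amendments extends to any number of complementary issues, with a monotone selection.

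## 5. Mixed Amendments and Arbitrary Electorates

Suppose first that each issue has its own characteristic. Let $X\subseteq\mathbb R^n$ be any feasible set, let $\Theta=\prod_{i=1}^n\Theta_i$, and let

$$u(x,\theta)=f(x)+\sum_{i=1}^nu_i(x_i,\theta_i).\tag{5.1}$$

Here $f$ is arbitrary. Each $u_i$ has increasing differences and is locally bounded in $\theta_i$. This covers Euclidean preferences, common costs and budget constraints.

For $r\ge3$, let $\bar u_i(x_i)$ be the average of $u_i(x_i,Q_{\theta_i}(w))$ over $w\in[1/r,1-1/r]$. For $r=2$, use the value at $w=1/2$. Put $\bar u=f+\sum_i\bar u_i$.

**Theorem 2.** *Let $r\ge2$, let preferences have the form (5.1), and let the characteristics be independent. If $x$ and $y$ differ on at most $r$ issues, by any amounts and in any directions, then*

$$\mu(y\succ x)>\bar q(r)\ \Longrightarrow\ \bar u(y)>\bar u(x).$$

*Hence such defeats are acyclic, and every maximiser of $\bar u$ on $X$ is stable against them. At any lower quota a stable policy can fail to exist on a finite $X$.*

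Theorem 2 gives the legislature an objective. Every successful amendment raises the average utility of the moderates, the voters who lie in neither tail of any characteristic.

Now return to expansions and cuts in the environments of Definition 1, and drop positive association.

**Theorem 3.** *A schedule guarantees a stable policy in every discrete or continuous environment and under every electorate if and only if there are $a,b>0$ with $a+b\le1$ such that, for every $s\ge1$,*

$$p_s^+\le(a-(s-1)b)^+,\qquad p_s^-\le(b-(s-1)a)^+.$$

*In that case, if issues are complements, there is a stable selection that is nondecreasing under FOSD shifts.*

Two-item expansions require $a>b$, and two-item cuts require $b>a$. Without a dependence restriction, packages can therefore be allowed in only one direction. If expansions of up to $r$ items and single-item cuts share a quota, the exact value is $r/(r+1)$. This is the number in Greenberg's (1979) theorem, with package size in place of dimension.

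## 6. A Single Issue: Amendment Range and Agenda Size

On a line, a project can be bundled only with its neighbours, and lower quotas suffice. This section uses the ordinal model of Gans (2026). The menu is $X=\{0,\dots,m-1\}$. Preferences are *single-crossing* if $\{\theta:y\succ_\theta x\}$ and $\{\theta:y\succeq_\theta x\}$ are upper sets whenever $y>x$.

**Theorem 4.** *Let $q\in[1/2,1)$, and consider single-crossing preferences and positively associated electorates in any dimension.*

(i) *Let amendments move at most $r\ge2$ steps. If $q^{r-2}\ge4(1-q)$, defeats are acyclic on every menu. Otherwise some finite menu has no stable policy, for a utility with increasing differences and the uniform electorate on $[0,1]^r$.*

(ii) *Let all amendments on a menu of $m\ge3$ policies be permitted. If $q^{m-1}+q\ge1$, defeats are acyclic. Otherwise a stable policy can fail to exist.*

Part (i) settles the question on amendment range left open by Gans (2026). In part (ii), the counterexample is his, as are the bounds for one-sided cycles and for $m\le4$. The new statement is that no cycle of any shape does better. Table 1 compares the quotas.

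**Table 1.** Exact quotas under positive association

| Rule | $r=2$ | $3$ | $4$ | $5$ | $10$ |
|---|---|---|---|---|---|
| One issue, menu of $r+1$ policies | 0.618 | 0.682 | 0.724 | 0.755 | 0.835 |
| One issue, any menu, $r$ steps | 0.750 | 0.800 | 0.828 | 0.848 | 0.896 |
| Any number of issues, $r$ items | 0.750 | 0.852 | 0.895 | 0.918 | 0.961 |
| Size-$r$ packages, single items by simple majority | 0.750 | 0.875 | 0.938 | 0.969 | 0.999 |

## 7. Concluding Remarks

With positively associated voters, the size of the packages that a legislature may consider bounds the supermajority it needs, whatever the numbers of issues and characteristics. Both predictions of the median voter theorem then survive for complementary issues, with a trimmed mean in place of the median.

Two questions remain. The first is whether $\bar q(r)$ suffices for $r\ge3$ in discrete environments with only ordinal complementarity and single-crossing. Corollary 1 and Remark 1 place that quota between $\bar q(r)$ and $1-2^{-r}$. The second is whether, for $r\ge3$, a monotone selection on a single issue exists already at the quota of Theorem 4(i).

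## Appendix: Proofs

### Proof of Lemma 1

If $a+b=1$, then $\mu(g_i\le Tg_i)\ge a$ and $\mu(g_i\ge Tg_i)\ge b$ for each $i$. Intersect these events over $i$. Association gives (i) and the union bound gives (ii).

Suppose now that $c=1-a-b>0$. It suffices to prove the first inequality. The second follows by applying the same argument to the functions $-g_i$ with $a$ and $b$ exchanged, because $Q_{-g}(w)=-Q_g(1-w)$ for almost every $w$ and association applies equally to nonincreasing functions.

*Step 1 (Reduction).* Put

$$Y_i=(g_i-Q_{g_i}(a))^+,\qquad S_j=\sum_{i\le j}Y_i,\qquad d_i=Tg_i-Q_{g_i}(a)\ge0,\qquad D_j=\sum_{i\le j}d_i.$$

With $w$ uniform on $(0,1)$, the variable $Y_i$ has the law of $y_i(w)=(Q_{g_i}(w)-Q_{g_i}(a))^+$. Moreover,

$$\int_0^{1-b}y_i(w)\,dw=c\,d_i.\tag{A.1}$$

The event $S_s\le D_s$ implies $\sum g_i\le\sum Tg_i$. By right-continuity of distribution functions, it is enough to prove $\mu(S_s\le M)\ge\Phi_s(a,b)$ for every $M>D_s$.

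*Step 2 (Part (i)).* Let $H_j(M)=\mathbb E(M-S_j)^+$. We claim that, for every real $M$,

$$H_j(M)\ge(1-b)^j\Big(M-\frac{c\,D_j}{1-b}\Big).\tag{A.2}$$

For $j=0$ this reads $M^+\ge M$. For $j\ge1$, both $S_{j-1}$ and $Y_j$ are nondecreasing in the type. Tonelli's theorem and association give

$$\begin{aligned}
H_j(M)&=\int_{\mathbb R}\mu(S_{j-1}\le z,\ Y_j\le M-z)\,dz\\
&\ge\int_{\mathbb R}\mu(S_{j-1}\le z)\,\mu(Y_j\le M-z)\,dz\\
&=\int_0^1H_{j-1}(M-y_j(w))\,dw\ \ge\ \int_0^{1-b}H_{j-1}(M-y_j(w))\,dw.
\end{aligned}$$

The induction hypothesis and (A.1) now yield (A.2). For $M>D_s$, since $S_s\ge0$,

$$M\,\mu(S_s\le M)\ge H_s(M)\ge(1-b)^sM\Big(1-\frac c{1-b}\Big)=M\,a(1-b)^{s-1}.$$

*Step 3 (Part (ii)).* For $M>D_s$, we have $\mathbf 1\{S_s>M\}\le\sum_i\min\{Y_i/M,1\}$. By (A.1), the $i$th term has expectation at most $b+cd_i/M$. Hence $\mu(S_s\le M)\ge1-sb-c=a-(s-1)b$. ∎

### Proof of Proposition 1

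Choose $N$ with $1-1/N>q$. For $j=0,\dots,N$, let project $j$ pay

$$g_j(\theta)=2\cdot\mathbf 1\{\theta>j/N\}-\tfrac32+\tfrac jN.$$

Almost everyone votes to add project $0$, and everyone votes to drop project $N$. A policy that contains $0$ but not $N$ contains some $j$ but not $j+1$. Exchanging $j$ for $j+1$ gives a gain of $1/N$ to every type outside $(j/N,(j+1)/N]$, so the exchange has support $1-1/N$. ∎

### Proof of Theorem 1

Write $\Phi_s(a,b)=a(1-b)^{s-1}$, with $\Phi_1(a,b)=a$. This function is continuous, nondecreasing in its first argument and nonincreasing in $s$.

Clearly (b) implies (c). Steps 1–3 derive (b) and the monotone selection from (a), using the trimmed mean $T$ with the given $a,b$. Steps 4–5 show that (c) implies (a).

*Step 1 (Discrete environments: the least secure policy).* For $x<y$ in the product order, let $\Delta(x,y)=T(u(y,\cdot)-u(x,\cdot))$. Write $x\trianglelefteq y$ if $x=y$ or there is a chain $x=z_0<\dots<z_j=y$ with $\Delta(z_{i-1},z_i)\le0$ for every $i$. This relation is transitive. Call $x$ *secure* if $x\trianglelefteq y$ for all $y\ge x$. The greatest policy is secure.

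We claim that

$$z\text{ secure}\ \Longrightarrow\ y\wedge z\trianglelefteq y\quad\text{for every }y\in X.\tag{A.3}$$

This is trivial if $y\le z$. Otherwise take a chain $z=z_0<\dots<z_j=y\vee z$ witnessing $z\trianglelefteq y\vee z$, and put $w_i=z_i\wedge y$. Then $w_0=y\wedge z$ and $w_j=y$. Also $w_i\wedge z_{i-1}=w_{i-1}$ and, by distributivity, $w_i\vee z_{i-1}=z_i$. In particular $w_{i-1}<w_i$. Supermodularity gives

$$u(w_i,\theta)-u(w_{i-1},\theta)\le u(z_i,\theta)-u(z_{i-1},\theta)\quad\text{for all }\theta.$$

Since $T$ is monotone, $\Delta(w_{i-1},w_i)\le0$. This proves (A.3).

If $x$ and $z$ are secure and $y\ge x\wedge z$, two applications of (A.3) give

$$x\wedge z=(y\wedge z)\wedge x\ \trianglelefteq\ y\wedge z\ \trianglelefteq\ y.$$

Secure policies are thus closed under meets. Let $x^*=x^*(\mu)$ be the least of them.

*Step 2 (Discrete environments: stability and monotonicity).* Let $y>x^*$ be an expansion of size $s$. Since $x^*$ is secure, $u(y,\cdot)-u(x^*,\cdot)$ is a sum of $j\le s$ nondecreasing functions, each with nonpositive trimmed mean. By Lemma 1, the opposition is at least $\Phi_j(a,b)\ge\Phi_s(a,b)\ge p_s^+$.

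Next let $z<x^*$ be a cut of size $s$. As $z$ is not secure, $z\trianglelefteq y$ fails for some $y>z$. Put $z'=y\wedge x^*\ge z$. By (A.3), $z'\trianglelefteq y$, so $z\trianglelefteq z'$ also fails. Therefore $z<z'\le x^*$ and $\Delta(z,z')>0$.

Repeating this argument gives a chain from $z$ to $x^*$ with at most $s$ steps, each having positive trimmed mean. By Lemma 1, $\mu(x^*\succeq z)\ge\Phi_s(b,a)\ge p_s^-$. Hence $x^*$ is stable.

If $\mu'\succeq_{\mathrm{FOSD}}\mu$, every $\Delta(x,y)$ is weakly larger under $\mu'$. Thus $x^*(\mu')$ is secure under $\mu$, and $x^*(\mu)\le x^*(\mu')$.

*Step 3 (Continuous environments).* The functions $V_i(x)=T(v_i(x,\cdot))$ are continuous. By Brouwer's theorem, the map sending $x$ to the projection of $x+V(x)$ on $[0,1]^n$ has a fixed point $x^*$. At that point,

$$x_i^*<1\ \Rightarrow\ V_i(x^*)\le0,\qquad x_i^*>0\ \Rightarrow\ V_i(x^*)\ge0.\tag{A.4}$$

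Let an amendment $y$ change $s$ issues. For each of them put $g_i=|y_i-x_i^*|\,v_i(x^*,\cdot)$. For an expansion, every $Tg_i\le0$, and by (2.1) all types with $\sum g_i\le0$ oppose it. For a cut, every $Tg_i\ge0$, and all types with $\sum g_i\ge0$ oppose it. Lemma 1 shows that any policy satisfying (A.4) is stable.

Suppose that issues are complements. Then $V_i$ is nondecreasing in $x_j$ for $j\ne i$. Let

$$S=\{x:\text{ for each }i,\ x_i=1\text{ or }V_i(x)\le0\}.$$

This set is compact and nonempty. It is closed under meets: if $x,z\in S$ and $(x\wedge z)_i=x_i<1$, then $V_i(x\wedge z)\le V_i(x)\le0$. A minimiser of $\sum_ix_i$ on $S$ is therefore its least element. Call it $x^*(\mu)$.

If $x_i^*>0$ and $V_i(x^*)<0$, lowering $x_i^*$ slightly would give a smaller element of $S$. So $x^*(\mu)$ satisfies (A.4). An FOSD shift weakly raises $V$ and shrinks $S$, so it weakly raises $x^*(\mu)$.

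*Step 4 (Forcing projects).* Take the uniform electorate. Say that a project can be *forced in* if it belongs to a finite list such that, in every project environment containing that list, every stable policy funds it fully. Define *forced out* in the same way, with zero funding.

Let $A,B$ be the smallest subsets of $[0,1]$ that contain $0$ and obey, for every $s\ge1$ and $\alpha,\beta\in[0,1]$,

$$\begin{aligned}
\beta\in B,\ \ \Phi_s(\alpha,\beta)<p_s^+\ &\Longrightarrow\ \alpha\in A,\\
\alpha\in A,\ \ \Phi_s(\beta,\alpha)<p_s^-\ &\Longrightarrow\ \beta\in B.
\end{aligned}\tag{A.5}$$

Every element is obtained by finitely many applications of these rules. We prove two claims by induction on that number, for all stakes and services:

- a project whose share of non-beneficiaries lies in $A$ can be forced in;
- a project whose share of beneficiaries lies in $B$ can be forced out.

For a share of $0$, both hold because $p_1^\pm>0$.

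Consider the first rule, and a project with stakes $G,L$ and a share $\alpha$ of non-beneficiaries. Introduce $s-1$ *helpers*, each with a share $\beta$ of beneficiaries, so that the $s$ projects use distinct services. Give the helpers stakes

$$0<L'<G/s,\qquad G'>L+sL'.\tag{A.6}$$

Then anyone who benefits from at least one of the $s$ projects strictly gains from adding them all. The opposition to that package is $\alpha(1-\beta)^{s-1}<p_s^+$.

By induction, append lists that force each helper out. A stable policy funds no helper. If it did not fully fund the original project, adding the package would be feasible and would pass. With divisible projects, add a small common amount of each. So the project is forced in.

For the second rule, use helpers with a share $\alpha$ of non-beneficiaries and stakes

$$0<G'<L/s,\qquad L'>G+sG'.\tag{A.7}$$

Only those who benefit from all $s$ projects oppose cutting them together. Their share is $\beta(1-\alpha)^{s-1}<p_s^-$. Forcing the helpers in therefore forces the project out.

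Every helper may be given a new service. Alternatively, if $p_s^\pm=0$ for $s>r$, all services may be taken from $\{1,\dots,r\}$, since they need only be distinct within each package.

*Step 5 (Necessity).* The sets $A$ and $B$ are intervals containing $[0,p_1^+)$ and $[0,p_1^-)$, respectively. Let $a=\sup A>0$ and $b=\sup B>0$.

If $a+b>1$, choose $\alpha\in(1-b,a)$. A project with a share $\alpha$ of non-beneficiaries can be forced both in and out. The union of the two lists has no stable policy, whether projects are divisible or not. Thus (c) implies $a+b\le1$.

Suppose $a+b\le1$, so that $a,b<1$. If $p_s^+>\Phi_s(a,b)$, continuity gives $\alpha\in(a,1]$ and $\beta\in B$ with $\Phi_s(\alpha,\beta)<p_s^+$. Then $\alpha\in A$, which contradicts the definition of $a$. Hence $p_s^+\le\Phi_s(a,b)$, and likewise $p_s^-\le\Phi_s(b,a)$. This is (a).

Conversely, if (a) fails then $a+b>1$, and the union of lists above is the asserted counterexample. ∎

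### Proof of Corollary 1 and Remark 1

For part (i), put $p=1-q$. Multiplying the two inequalities in (4.1) at $s=r$ gives

$$p^2\le a(1-a)^{r-1}\cdot b(1-b)^{r-1}.$$

The function $t(1-t)^{r-1}$ attains its maximum $(r-1)^{r-1}/r^r$ on $[0,1]$ at $t=1/r$. This proves necessity, and $a=b=1/r$ proves sufficiency. For part (ii), condition (4.1) at $s=1$ forces $a=b=1/2$.

For Remark 1, repeat Steps 1–2 of the proof of Theorem 1. Replace the condition $\Delta(x,y)\le0$ by $\mu(x\succeq y)\ge a$. Its negation is $\mu(y\succ x)>b$. In the proof of (A.3), the ordinal hypothesis shows that $z_{i-1}\succeq_\theta z_i$ implies $w_{i-1}\succeq_\theta w_i$, which is all that is needed.

In place of Lemma 1, intersect the preference sets along the chain. Association and transitivity give an opposition of at least $a^s$ to an expansion and at least $b^s$ to a cut. An FOSD shift weakly lowers $\mu(x\succeq y)$ for $x<y$, so the monotonicity argument is unchanged. ∎

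### Proof of Theorem 2

Suppose that $x$ and $y$ differ on $s$ issues, where $1\le s\le r$, and that $\bar u(y)\le\bar u(x)$. For each of these issues let

$$g_i=u_i(y_i,\cdot)-u_i(x_i,\cdot),\qquad c_i=\bar u_i(y_i)-\bar u_i(x_i).$$

The $g_i$ are independent, and each is monotone in $\theta_i$. Every type with $\sum g_i\le\sum c_i$ weakly prefers $x$.

If $r=2$, then $\mu(g_i\le c_i)\ge1/2$ for each $i$, so the opposition is at least $1/4$.

If $r\ge3$, take $a=b=1/r$. According to the direction of monotonicity, $Q_{g_i}(w)$ equals $g_i(Q_{\theta_i}(w))$ or $g_i(Q_{\theta_i}(1-w))$ for almost every $w$. The trimming is symmetric, so $Tg_i=c_i$ in both cases. Apply Lemma 1(i) with the independent vector $(g_i)$ as the type. The opposition is at least $\frac1r(1-\frac1r)^{s-1}\ge1-\bar q(r)$.

For sharpness, use the counterexample behind Corollary 1(i), with a new service for every project. It has the form (5.1). ∎

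### Proof of Theorem 3

Put $\Phi_s(a,b)=(a-(s-1)b)^+$. Steps 1–3 of the proof of Theorem 1 use association only through Lemma 1. With part (ii) of that lemma, they give sufficiency and the monotone selection.

For necessity, label voters by a uniform $\omega\in[0,1]$ and allow the beneficiaries of a project to be any Borel set. For any finite list, take a voter's type to be the vector of indicators of these sets. With cutoffs $1/2$, this is a project environment under some electorate.

In Step 4, let a project have a set of non-beneficiaries of measure $\alpha$. Choose the $s-1$ helpers' beneficiary sets, each of measure $\beta$, to cover as much of that set as possible. With stakes (A.6), the opposition to adding the package is $(\alpha-(s-1)\beta)^+=\Phi_s(\alpha,\beta)$. Cuts are symmetric. Steps 4–5 now apply with this $\Phi_s$, which is again continuous and nondecreasing in its first argument. ∎

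### Proof of Theorem 4

Put $p=1-q$. For any move $x\to y$, permitted or not, write $o(x,y)=\mu(x\succeq y)$ for its opposition.

*Step 1 (Contracting a cycle).* Take a cycle of passing amendments through distinct policies. Relabel these policies $1,\dots,N$ in increasing order. This does not lengthen any move.

In round $j=1,\dots,N-2$, delete policy $j$, the lowest that remains. Its two moves are $y\to j$ and $j\to z$, with $y\ne z$. Call the one with the higher upper endpoint *long* and the other *short*. The long move *absorbs* the short one and becomes $y\to z$. It keeps its upper endpoint. We have

$$o(y,z)\,(1-o_{\mathrm{short}})\le o_{\mathrm{long}}.\tag{A.8}$$

Indeed, if $y<z$, the lower sets $\{j\succ y\}$ and $\{y\succeq z\}$ intersect within $\{j\succeq z\}$. If $z<y$, the upper sets $\{y\succeq z\}$ and $\{z\succ j\}$ intersect within $\{y\succeq j\}$. Association gives (A.8) in each case.

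After the last round, two opposite moves remain. By completeness their oppositions sum to at least $1$. Steps 2 and 4 contradict this.

*Step 2 (Part (i): acyclicity).* Assume $4p\le q^{r-2}$. Put $\lambda=-\ln q$ and $W^*=-\ln(2p)>0$. The assumption reads

$$\ln2+(r-2)\lambda\le W^*.\tag{A.9}$$

Define $\varphi(W)=-\ln(1-pe^W)-\lambda$ on $[0,W^*]$, and extend it with slope $1$ beyond $W^*$. Then $\varphi$ is convex, increasing and $1$-Lipschitz, with $\varphi(0)=0$ and $\varphi(W^*)=\ln2-\lambda$. In particular it is superadditive and $\varphi(W)\le W$.

Give each move a *load*, initially $0$. When a move absorbs one of load $W'$, add $\varphi(W')+\lambda$ to its load. Let $\Lambda_j$ be the total load of the surviving moves after round $j$, with $\Lambda_0=0$. We show by induction that $\Lambda_j\le W^*$.

Fix $j\ge1$ and let $i=\max\{0,j-r+1\}$. Call a move *old* if it has absorbed another by the end of round $i$. There are no old moves if $i=0$. Otherwise, an old move was still an original amendment when it first absorbed, and its lower endpoint was then at most $i$. Its upper endpoint is therefore at most $i+r=j+1$. Every move surviving round $j$ has upper endpoint at least $j+2$. So no old move survives round $j$.

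Consider the following sum over surviving moves:

$$\Psi=\sum_{\text{old}}\varphi(W)+\sum_{\text{not old}}W.$$

After round $i$, superadditivity gives $\Psi\le\varphi(\Lambda_i)\le\varphi(W^*)$. In each later round, the absorbed move removes at least $\varphi(W')$ from $\Psi$, and the absorbing move adds at most $\varphi(W')+\lambda$. So $\Psi$ rises by at most $\lambda$ per round. After round $j$ it equals $\Lambda_j$. By (A.9),

$$\Lambda_j\le\varphi(W^*)+(r-1)\lambda=\ln2+(r-2)\lambda\le W^*.$$

Thus every load is always at most $W^*$.

We next claim that a move of load $W$ has opposition less than $pe^W$. This holds initially. By (A.8), after absorbing a move of load $W'$ the opposition is less than

$$\frac{pe^W}{1-pe^{W'}}=pe^{W+\varphi(W')+\lambda},$$

which proves the claim. Both final moves therefore have opposition less than $pe^{W^*}=1/2$, a contradiction.

*Step 3 (Part (i): exactness).* Assume $4p>q^{r-2}$. Choose $p'\in(0,p)$ with $\rho=p'/(1-p')^{r-2}>1/4$. Set $t_1=0$ and, while $t_j<1$, set $t_{j+1}=\min\{1,\rho/(1-t_j)\}$. Since $t_2>0$ and $\rho/(1-t)\ge4\rho t$, the sequence reaches $t_N=1$ for some $N\ge2$.

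We insert extra projects into the alternating queue of Gans (2026, Theorem 2). Form a queue of projects consisting of *links* $1,\dots,N$, with $r-2$ *riders* between each two consecutive links. A policy funds an initial segment of the queue. *Block* $j$ consists of links $j$ and $j+1$ and the riders between them. Assign the $r$ services cyclically, so that they are distinct within each block.

Link $j$ benefits a share $t_j$ if $j$ is odd and $1-t_j$ if $j$ is even. A rider benefits a share $p'$ in an odd block and $1-p'$ in an even block.

Choose stakes from left to right, starting with any stakes for link $1$. Treat the other projects of block $j$ as helpers of link $j$, using (A.6) for odd $j$ and (A.7) for even $j$. Adding an odd block $j$, or cutting an even block $j$, then has opposition

$$(1-t_j)(1-p')^{r-2}\,t_{j+1}\le p'<p.$$

Dropping a rider of an odd block, or adding a rider of an even block, has opposition $p'$. We check that every policy is defeated.

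- The empty policy loses to adding block $1$.
- Suppose the last funded link is an odd $j<N$. If the policy ends with a rider, drop that rider. Otherwise cut block $j-1$ or, if $j=1$, drop link $1$, which benefits nobody.
- Suppose the last funded link is an even $j<N$. If the next project is a rider, add it. Otherwise add block $j+1$ or, if $j+1=N$, add link $N$, which benefits almost everyone.
- The full policy loses to cutting block $N-1$ if $N$ is odd. If $N$ is even, it loses to dropping link $N$, which benefits nobody.

Each of these amendments moves at most $r$ steps.

*Step 4 (Part (ii)).* A defeat at one quota is a defeat at every lower quota, so for acyclicity we may assume $p=q^{m-1}$. The function $\ell\mapsto pq^{1-\ell}+q^\ell$ is convex and equals $1$ at $\ell=1$ and at $\ell=m-1$. Hence

$$pq^{1-\ell}\le1-q^\ell\qquad(1\le\ell\le m-1).\tag{A.10}$$

By induction using (A.8) and (A.10), a move formed from $\ell$ original amendments has opposition less than $pq^{1-\ell}=q^{m-\ell}$. Let the two final moves be formed from $\ell$ and $\ell'$ amendments, so that $\ell+\ell'\le m$. Their oppositions sum to less than $q^{m-\ell}+1-q^{\ell'}\le1$, a contradiction.

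For the converse, let $z\in(0,1)$ solve $z^{m-1}+z=1$. Following Gans (2026), take uniform types on $[0,1]^{m-1}$ and

$$u(x,\theta)=\sum_{d\le x}\mathbf 1\{\theta_d>z\}-\frac{x}{m+1}.$$

Each $x\ge1$ loses to $x-1$ by the share $z$, and $0$ loses to $m-1$ by $1-z^{m-1}=z$. No policy is stable when $q<z$. ∎
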